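\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Higher-rank graph algebras that are not crossed products]{Higher-rank graph $C^*$-algebras that are not crossed products of commutative $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
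\subjclass[2020]{46L05 (primary); 46L55, 22A22 (secondary)}
\keywords{$k$-graph; fundamental groupoid; crossed product; partial action; Morita equivalence}

\begin{abstract}
We determine exactly when the $C^*$-algebra of the universal cover of a row-finite source-free $k$-graph is of type I$_0$, and exactly when it is Morita equivalent to a commutative algebra. For each $k\ge2$ we then construct a $k$-graph that embeds in its fundamental groupoid, but whose $C^*$-algebra is not Morita equivalent to a crossed product of a commutative $C^*$-algebra by any discrete group. A second $k$-graph has a $C^*$-algebra that is not Morita equivalent even to a partial crossed product of this kind. These results answer questions of Brownlowe, Kumjian, Pask and Sims.
\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebra of a connected row-finite directed graph with no sources is Morita equivalent to a crossed product of a commutative $C^*$-algebra by the fundamental group of the graph \cite{KP1}. Brownlowe, Kumjian, Pask and Sims \cite{BKPS} asked how much of this survives for the higher-rank graphs, or $k$-graphs, of \cite{KP2}.

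If $\Lambda$ is a connected $k$-graph with universal cover $\Sigma$, then $C^*(\Lambda)$ is Morita equivalent to $C^*(\Sigma)\rtimes\pi_1(\Lambda)$. Their main theorem \cite[Theorem~4.1]{BKPS} says three things about $C^*(\Sigma)$. It is always AF. It is of type I$_0$ if $\Lambda$ embeds in its fundamental groupoid. It is Morita equivalent to a commutative algebra if, in addition, the diagonal $1$-graph $\Sigma^{\NN\one}$ is simply connected. They left open whether this last hypothesis can be dropped and, more broadly, which $k$-graph algebras are crossed products of commutative algebras at all.

Theorem~\ref{thm:sharp} replaces both sufficient conditions by necessary and sufficient ones. Our main result, Theorem~\ref{thm:main}, shows that when these conditions fail, it may be impossible to repair matters by changing the group or the space. For every $k\ge2$ there is an embeddable $k$-graph $\Lambda$ such that $C^*(\Lambda)$ is not Morita equivalent to $C_0(Y)\rtimes G$ for \emph{any} action of a discrete group $G$ on a locally compact Hausdorff space $Y$. There is also a $k$-graph for which the same is true of all \emph{partial} actions. The Morita equivalences that we rule out are arbitrary: they need not respect diagonals or gauge actions. Along the way we answer the four questions in \cite[Remark~4.18]{BKPS}; see Remark~\ref{rmk:questions}.

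The closest earlier work is as follows. Embeddable $k$-graphs do have partial-action models \cite[Theorem~4.17]{BBD}, \cite[Proposition~4.5]{BK}, so our two examples are necessarily different. Buss and Kranz \cite{BK} found \'etale groupoids, some of them ample and amenable, that are not transformation groupoids of partial actions. Theirs are obstructions for groupoids, and such obstructions need not pass to $C^*$-algebras. For instance, Wu \cite{Wu} showed that every stable UCT Kirchberg algebra is a crossed product of a commutative algebra by a discrete group, and \cite{BK} gives partial-action models for the unital ones. We know of no earlier obstruction at the level of $k$-graph $C^*$-algebras.

Our examples are of type I. They are assembled from finite shift operators of increasing lengths, tied together at their ends. Using ranks of projections and Fredholm indices, we show that the orbits of any partial-action model must contain long arithmetic progressions tied together in a similar way. Closed circuits of these progressions then impose relations on the acting group. As in Mal'cev's example of a cancellative semigroup that lies in no group \cite{Ma}, the relations have a consequence that the model cannot satisfy.

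Two cases remain open. We do not treat non-discrete locally compact groups. Also, the graphs in Theorem~\ref{thm:main} are infinite; for finite graphs we prove the corresponding statements only for path groupoids, though with a single vertex (Proposition~\ref{prop:pad}).

\section{Background and preliminary results}

\subsection{Higher-rank graphs and their covers}

We use the notation of \cite{KP2,BKPS}. All $k$-graphs are countable, row-finite and source-free. We write $\Lambda^\infty$ for the infinite-path space, $Z(\lambda)$ for its cylinder sets, and $\sigma^n$ for the shifts. The path groupoid $\Gg_\Lambda$ is amenable and $C^*(\Lambda)=C^*(\Gg_\Lambda)$ \cite{KP2}. We put $\one=(1,\dots,1)$ and $\Lambda^{\NN\one}=d^{-1}(\NN\one)$. For $m\in\NN^k$, the \emph{dual graph} $m\Lambda$ of \cite{APS} consists of the paths of degree at least $m$, composed by overlapping along segments of degree $m$.

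We say that $\Lambda$ \emph{embeds} if the canonical functor $i:\Lambda\to\Pi(\Lambda)$ into its fundamental groupoid is injective. This holds if and only if some functor from $\Lambda$ to a group is injective on every $u\Lambda v$ \cite[Proposition~3.12]{BKPS}.

A connected $\Lambda$ has a universal cover $\Sigma$, on which $\pi_1(\Lambda)$ acts freely with quotient $\Lambda$ \cite{PQR2}. Two paths in $\Sigma$ with the same range have the same source exactly when their images in $\Pi(\Lambda)$ agree. For $u,w\in\Sigma^0$ we write $u\le w$ if $u\Sigma w\ne\emptyset$.

\subsection{Type I groupoid algebras and partial actions}

Let $\Hh$ be a second-countable, locally compact, Hausdorff, amenable \'etale groupoid with unit space $Y$. Suppose that $B=C^*(\Hh)$ is of type I. We use the following known description of the spectrum $\widehat B$ \cite{Clark,IW,Ramsay,Thoma}.

Every orbit $[y]$ is locally closed, and hence discrete in its relative topology. Every isotropy group $\Hh^y_y$ is virtually abelian, so its irreducible representations are finite dimensional. Every irreducible representation of $B$ is equivalent to a representation $\Ind(y,\omega)$ induced from an irreducible representation $\omega$ of some $\Hh^y_y$. It determines the orbit $[y]$, and we say that it \emph{lies over} $[y]$. It acts on $\ell^2([y],H_\omega)$, with $C_0(Y)$ acting by multiplication and each arrow carrying the fibre over its source unitarily to the fibre over its range. The representations over $[y]$ form the spectrum of the subquotient
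\[
C^*(\Hh|_{[y]})\cong C^*(\Hh^y_y)\otimes\KK(\ell^2[y]).
\]
For an invariant set $E\subseteq Y$, let $\widehat B_E$ be the set of irreducible representations over orbits in $E$.

\begin{lem}\label{lem:spec}
In this situation:
\begin{enumerate}[(i)]
\item the closure of $\widehat B_E$ is $\widehat B_{\overline E}$, so $E$ is closed if and only if $\widehat B_E$ is;
\item $\Ind(y,\omega)$ is a closed point of $\widehat B$ if and only if $[y]$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $\widehat B_{\overline E}$ is the spectrum of the quotient $C^*(\Hh|_{\overline E})=C^*_r(\Hh|_{\overline E})$. The regular representations at the points of the dense set $E$ form a faithful family for this quotient, and each is weakly contained in $\widehat B_E$.

(ii) If $[y]$ is closed, then $\widehat B_{[y]}$ is closed and is the spectrum of a liminal algebra, so its points are closed. Otherwise some element of $C_c(Y)$ has non-compact image under $\Ind(y,\omega)$, which is therefore not a closed point.
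\end{proof}

A partial action of a discrete group $G$ on a locally compact Hausdorff space $Y$ has a transformation groupoid $G\ltimes Y=\{(g,y):gy\text{ is defined}\}$. The full and reduced $C^*$-algebras of this groupoid are the full and reduced partial crossed products \cite{Ab,Li}. We call ordinary actions \emph{global}.

\begin{lem}\label{lem:sep}
Suppose that a separable unital nuclear $C^*$-algebra $A$ is Morita equivalent to the full or reduced crossed product of a partial action of a discrete group $G$ on a locally compact Hausdorff space $Y$. Then we may arrange that $G$ is countable, $Y$ is second countable and $G\ltimes Y$ is amenable, keeping the action global if it was global.
\end{lem}

\begin{proof}
In either case $B=C^*_r(G\ltimes Y)$ is nuclear. So $G\ltimes Y$ is amenable and the two crossed products agree \cite[Section~5.6]{BO}. Since $\widehat B$ is compact, some positive $f\in C_c(Y)$ is full in $B$. Let $Y'=\{f>0\}$. Then $\overline{fBf}=C^*_r((G\ltimes Y)|_{Y'})$ is $\sigma$-unital and Morita equivalent to $A$, so it is separable \cite{BGR}. Hence $Y'$ is second countable, and only countably many $g$ carry a point of $Y'$ into $Y'$. Replace $G$ by the subgroup $G'$ that these elements generate, and $Y$ by the $G'$-saturation of $Y'$.
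\end{proof}

\section{Embedding results for higher-rank graphs}

\subsection{Padded one-vertex \texorpdfstring{$2$}{2}-graphs}

Let $\Gamma$ be a $2$-graph with one vertex. Form $\Gamma^\sharp$ by adjoining an edge $e_0$ of degree $(1,0)$ and an edge $f_0$ of degree $(0,1)$. The new factorisation rules say that $e_0$ commutes with every edge of degree $(0,1)$, and $f_0$ with every edge of degree $(1,0)$. Part~(i) below applies, for instance, to \cite[Example~7.1]{PQR1}. The cocycle criteria in the proof are those of de Castro--Kang and Anantharaman-Delaroche; see \cite[Section~2]{BK}.

\begin{prop}\label{prop:pad}
\begin{enumerate}[(i)]
\item If $\Gamma$ does not embed, then no dual graph of $\Gamma^\sharp$ embeds, and $\Gg_{\Gamma^\sharp}$ is not equivalent to the transformation groupoid of any partial action of a discrete group.
\item Let $\Gamma$ have edges $e_1,e_2,f_1,f_2$ and rules $e_af_b=f_ae_b$. Then $\Gamma^\sharp$ embeds, but $\Gg_{\Gamma^\sharp}$ is not equivalent to the transformation groupoid of any global action of a discrete group.
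\end{enumerate}
\end{prop}

\begin{proof}
Let $z=(e_0f_0)^\infty$ and $W_N=Z(e_0^Nf_0^N)$. There is an injective endomorphism $\delta_N$ of the monoid $\Gamma^\sharp$ that fixes $e_0$ and $f_0$, and sends the old edges $e$ and $f$ of degrees $(1,0)$ and $(0,1)$ to $e_0^Ne$ and $f_0^Nf$. Checking on generators shows that $\delta_N(\lambda)W_N\subseteq W_N$. So for $m\le N\one$, the map $\lambda\mapsto\delta_N(\lambda)z(0,m)$ is an injective functor from $\Gamma$ to $m\Gamma^\sharp$. This proves the first claim of~(i).

Suppose that $\Gg=\Gg_{\Gamma^\sharp}$ is equivalent to $G\ltimes Y$. The anchor maps of an equivalence of \'etale groupoids are local homeomorphisms. So for some $M$, the reduction $\Gg|_{W_M}$ is isomorphic to the reduction of $G\ltimes Y$ to a compact open set. This gives a continuous cocycle $c:\Gg|_{W_M}\to G$ with $c^{-1}(1)=W_M$. If the action is global, then every $c^{-1}(g)$ is compact.

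Choose $N\ge M$ so that, for each of the finitely many generators $\lambda$ of $\delta_M(\Gamma^\sharp)$, the value $c(\lambda x,d(\lambda),x)$ at $x\in W_M$ depends only on $x(0,N\one)$. By the cocycle identity, the same holds for all $\lambda\in\delta_M(\Gamma^\sharp)$. This monoid contains the range of $\delta:=\delta_N$, so
\[
\kappa(\lambda)=c\big(\delta(\lambda)z,\,d(\delta(\lambda)),\,z\big)
\]
defines a homomorphism $\kappa:\Gamma^\sharp\to G$. If $\lambda\ne\mu$ and $d(\delta(\lambda))=d(\delta(\mu))$, then $\gamma(\lambda,\mu)=(\delta(\lambda)z,0,\delta(\mu)z)$ is not a unit, and $c(\gamma(\lambda,\mu))=\kappa(\lambda)\kappa(\mu)^{-1}$.

In case~(i), take distinct $\lambda,\mu\in\Gamma$ with $i(\lambda)=i(\mu)$. They have equal degrees and $c(\gamma(\lambda,\mu))=1$, a contradiction.

In case~(ii), the rules give $\kappa(e_1)\kappa(e_2)^{-1}=\kappa(f_1)\kappa(f_2)^{-1}=:g$, so $g$ commutes with $\kappa(e_0)$. Hence all the elements $\gamma(e_0^ne_1,e_0^ne_2)$ lie in $c^{-1}(g)$. Their ranges and sources tend to $z$. If the action were global, a subsequence would converge to $(z,0,z)$. This is impossible, because the unit space is open.

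To see that $\Gamma^\sharp$ embeds in case~(ii), consider three homomorphisms into $\FF_2=\langle\alpha_1,\alpha_2\rangle$. The first sends $e_0$ to $\alpha_1$, sends $e_1,e_2$ to $\alpha_2$, and kills the $f_b$. The second does the same with $e$ and $f$ interchanged. The third kills $e_0,f_0$ and sends $e_a,f_a$ to $\alpha_a$ for $a=1,2$. Write a path as a word in the $e_a$ followed by a word in the $f_b$. The first two homomorphisms recover the lengths of these words and the positions of the zero subscripts, and the third recovers the other subscripts.
\end{proof}

\subsection{Strand \texorpdfstring{$2$}{2}-graphs}

We next construct the graphs used in our main theorem.

\begin{dfn}
A \emph{strand system} consists of the following data.
\begin{itemize}
\item A finite set $T$ of \emph{colours} (unrelated to degrees of edges).
\item Disjoint finite sets $P_-$ and $P_+$ of \emph{ports}. Each port has a colour, and every colour occurs.
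\item Partitions $J_\pm$ of $P_\pm$ into nonempty sets called \emph{junctions}. We put $J=J_-\sqcup J_+$.
\item An infinite set $S$ of positive integers and, for each $n\in S$, a nonempty set $D_n\subseteq P_-\times P_+$ of \emph{strands}, called a \emph{diagram}. The two ports of a strand have the same colour. Each port lies on at most one strand of $D_n$, and those that do form the union of a set $J(n)$ of junctions.
\end{itemize}
Let $m_\tau(j)$ be the number of ports of colour $\tau$ in $j$, and $m_\tau(n)$ the number of strands of colour $\tau$ in $D_n$. Define $\iota(j)\in\ZZ^T$ by $\iota_\tau(j)=m_\tau(j)$ for $j\in J_-$ and $\iota_\tau(j)=-m_\tau(j)$ for $j\in J_+$. The system is \emph{admissible} if:
\begin{enumerate}[(S1)]
\item the ratios of consecutive elements of $S$ tend to infinity;
\item for $j\ne j'$, the vector $\iota(j)$ is not a positive multiple of $\iota(j')$;
\item for each $\tau$, infinitely many $D_n$ have only strands of colour $\tau$.
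\end{enumerate}
\end{dfn}

A strand system determines a category $\Xi$ with object set $T\sqcup J\sqcup S$. Its non-identity morphisms are:
\begin{itemize}
\item the ports $p$, with source the junction of $p$ and range the colour of $p$;
\item the pairs $(j,n)$ with $j\in J(n)$, with source $n$ and range $j$;
\item the pairs $(\delta,n)$ with $\delta\in D_n$, with source $n$ and range the colour of $\delta$.
\end{itemize}
The only nontrivial products are $p\,(j,n)=(\delta,n)$, where $\delta$ is the strand of $D_n$ through $p\in j$.

A \emph{word} is a string $0^a1^m0^b$ with $m\ge1$ and $a,b\ge0$. Its \emph{labels} are the elements of $T$ if $a=b=0$, those of $J_-$ if $a>0=b$, and those of $J_+$ if $a=0<b$. If $a,b>0$, its only label is $m$ when $m\in S$, and it has no label otherwise.

The \emph{strand graph} $\Lambda$ has the labelled words as vertices. A morphism is a tuple $(u,w,u';\xi)$, where $w$ and $uwu'$ are words and $\xi\in\Xi$, with $r(\xi)$ a label of $w$ and $s(\xi)$ a label of $uwu'$. It has range $(w,r(\xi))$, source $(uwu',s(\xi))$ and degree $(|u|,|u'|)$. Composition is
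\[
(u,w,u';\xi)(v,uwu',v';\zeta)=(vu,w,u'v';\xi\zeta).
\]

This is a $2$-graph. Indeed, a decomposition of the degree determines the intermediate word, and $\xi$ factors uniquely through a label of that word. The only case that does not involve an identity is that of $(\delta,n)$, which factors uniquely through $J_-$ and uniquely through $J_+$. The graph is clearly row-finite. It is source-free, because we may repeat either end letter of a word and keep the label.

\begin{example}\label{ex:one}
Take one colour and two junctions, $\{p^0_-,p^1_-\}$ and $\{p^0_+,p^1_+\}$. Let $S=\{l!:l\ge1\}$, and let every $D_n$ consist of the two strands $(p^\epsilon_-,p^\epsilon_+)$, $\epsilon=0,1$. This system is admissible and its strand graph is connected.

The strand graph also embeds. There is a functor $\Xi\to\ZZ/2\ZZ$ that sends the ports and strands with superscript $\epsilon$ to $\epsilon$, and all other morphisms to $0$. A path $(u,w,u';\xi)$ is determined by its range, its source, its degree and the image of $\xi$. So we obtain a functor into $\ZZ^2\times\ZZ/2\ZZ$ that is injective on the paths between any two vertices.
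\end{example}

\begin{example}\label{ex:two}
Take $T=\{1,2,3\}$, and let
\[
J_-=\{\mathsf a,\mathsf l_1,\mathsf l_2,\mathsf l_3\},\qquad J_+=\{\mathsf b_2,\mathsf b_3,\mathsf r_1,\mathsf r_2,\mathsf r_3\}.
\]
Here $\mathsf a$ has one port of each colour, $\mathsf b_\tau$ has two ports, of colours $1$ and $\tau$, and $\mathsf l_\tau$ and $\mathsf r_\tau$ each have a single port, of colour $\tau$. We use six diagrams:
\begin{itemize}
\item for each $\tau$, the single strand from $\mathsf l_\tau$ to $\mathsf r_\tau$;
\item the unique diagram $\Delta_2$ on $\{\mathsf a,\mathsf b_2,\mathsf r_3\}$;
\item the unique diagram $\Delta_3$ on $\{\mathsf a,\mathsf b_3,\mathsf r_2\}$;
\item the diagram $\Delta$ that joins $\mathsf a$ to $\mathsf b_2$ in colours $1$ and $2$, joins $\mathsf a$ to $\mathsf b_3$ in colour $3$, and joins $\mathsf l_1$ to $\mathsf b_3$ in colour $1$.
\end{itemize}
Let $S$ consist of the numbers $l!+\lfloor l/6\rfloor$ for $l\ge1$, and assign the six diagrams according to $l$ modulo $6$. The system is admissible and its strand graph is connected.

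The set $N$ of those $n$ that carry any one given diagram is not eventually constant modulo any prime. Hence
\begin{equation}\label{eq:gcd}
\text{the differences of the elements of any tail of $N$ generate $\ZZ$.}
\end{equation}
\end{example}

\section{\texorpdfstring{$C^*$}{C*}-algebraic results}

Let $\Lambda$ be connected, with universal cover $\Sigma$. Call $v\in\Lambda^0$ \emph{faithful} if $i$ is injective on $v\Lambda$. Call $u\in\Sigma^0$ faithful if its image is, or equivalently if $|u\Sigma w|\le1$ for all $w$. So $\Lambda$ embeds exactly when all vertices are faithful. Consider two conditions.
\begin{enumerate}[(C1)]
\item Every infinite path in $\Lambda$ passes through a faithful vertex.
\item Any two faithful vertices $u,v\in\Sigma^0$ have a finite, possibly empty, set $W$ of common upper bounds with the following property: each common upper bound of $u$ and $v$ has a common upper bound with some element of $W$.
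\end{enumerate}
Condition (C2) weakens Nica's quasi-lattice condition \cite{Nica}. For embeddable graphs it is a finitary form of the ultrafilter criterion in \cite[Theorem~4.8]{BKPS}.

\begin{thm}\label{thm:sharp}
Let $\Lambda$ be a connected $k$-graph with universal cover $\Sigma$, and let $Y=\Sigma^\infty/\Gg_\Sigma$.
\begin{enumerate}[(i)]
\item $C^*(\Sigma)$ is of type I$_0$ if and only if \textup{(C1)} holds.
\item $C^*(\Sigma)$ is Morita equivalent to a commutative $C^*$-algebra if and only if \textup{(C1)} and \textup{(C2)} hold. In that case $Y$ is locally compact Hausdorff, $\Gg_\Lambda$ is equivalent to $\pi_1(\Lambda)\ltimes Y$, and $C^*(\Lambda)$ is Morita equivalent to $C_0(Y)\rtimes\pi_1(\Lambda)$.
\item If $\Sigma^{\NN\one}$ is simply connected, then $\Lambda$ embeds and both conditions hold.
\end{enumerate}
\end{thm}

Our main theorem shows that, once $k\ge2$, no other discrete group can take the place of the fundamental group in general.

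\begin{thm}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}[(i)]
\item There is a connected $k$-graph $\Lambda$ that embeds in its fundamental groupoid, such that $C^*(\Lambda)$ is not Morita equivalent to the full or reduced crossed product of any action of a discrete group on a commutative $C^*$-algebra.
\item There is a connected $k$-graph $\Lambda$ such that $C^*(\Lambda)$ is not Morita equivalent to the full or reduced crossed product of any partial action of a discrete group on a commutative $C^*$-algebra.
\end{enumerate}
In both cases $C^*(\Lambda)$ is of type I.
\end{thm}

We prove Theorem~\ref{thm:sharp} now, and Theorem~\ref{thm:main} in Section~\ref{sec:models}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \cite[Proposition~4.2]{BKPS}, there is $f:\Sigma^0\to\ZZ^k$ with $d(\lambda)=f(s(\lambda))-f(r(\lambda))$ for all $\lambda$. So $\Gg_\Sigma$ is principal. By the proof of \cite[Lemma~5.4]{KP2}, $C^*(\Sigma)$ is the closure of the increasing union of the algebras
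\[
A_n=\overline{\operatorname{span}}\{s_\mu s_\nu^*:f(s(\mu))=f(s(\nu))=n\}\cong\bigoplus_{f(w)=n}\KK(\ell^2(\Sigma w)).
\]
Hence $s_u$ is an abelian projection if and only if $u$ is faithful. Also, if $u$ is faithful and $u\le w$, then $w$ is faithful.

(i) Under (C1), each $Z(v)\subseteq\Sigma^\infty$ is covered by finitely many $Z(\lambda)$ with $s(\lambda)$ faithful. So abelian projections generate $C^*(\Sigma)$ as an ideal, and it is of type I$_0$ \cite[Theorem~3.3]{aHKS}.

Conversely, suppose that $C^*(\Sigma)$ is of type I$_0$. Fix $x\in\Sigma^\infty$, and let $\psi$ be the representation on $\ell^2[x]$. It is nonzero on some commutative hereditary subalgebra. This subalgebra is AF, so $\psi(e)\ne0$ for some abelian projection $e$. Up to equivalence, $e$ lies in some $A_n$. Hence some $s_w$ with $\psi(s_w)\neq0$ is subequivalent to $e$. Then $w$ is faithful, and $w\le x(m)$ for some $m$. So $x(m)$ is faithful.

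(ii) By (i) we may assume (C1). Lemma~\ref{lem:spec} then identifies the spectrum of $C^*(\Sigma)$ with $Y$. The quotient map $q:\Sigma^\infty\to Y$ is open, and it is injective on $Z(\lambda)$ whenever $s(\lambda)$ is faithful. So $q$ is a local homeomorphism, and the sets $K_u=q(Z(u))$ with $u$ faithful form a cover of $Y$ by compact open Hausdorff sets. It follows that $Y$ is Hausdorff if and only if all the intersections
\[
K_u\cap K_v=\bigcup_{w\ge u,v}K_w
\]
of these sets are compact. The sets $K_w$ on the right form a base for $K_u\cap K_v$, and $K_w$ meets $K_{w'}$ exactly when $w$ and $w'$ have a common upper bound.

If $K_u\cap K_v$ is compact, a finite subcover supplies the set $W$ in (C2). Conversely, given $W$, the set $\bigcup_{w\in W}K_w$ is compact and dense in the Hausdorff space $K_u\cap K_v$, so equals it. Thus (C2) holds if and only if $Y$ is Hausdorff. In particular, (C2) is necessary.

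Now suppose that $Y$ is Hausdorff. For faithful $s(\mu)=s(\nu)$, the basic bisection $Z(\mu,\nu)$ corresponds to $\{(x,y)\in Z(\mu)\times Z(\nu):q(x)=q(y)\}$. So $\Gg_\Sigma$ is the pullback of the space $Y$ along $q$, as a topological groupoid. Therefore $\Gg_\Sigma\rtimes\pi_1(\Lambda)$ is the pullback of $\pi_1(\Lambda)\ltimes Y$ along $q$. By path lifting, it is also the pullback of $\Gg_\Lambda$ along $\Sigma^\infty\to\Lambda^\infty$. A pullback along a surjective local homeomorphism is equivalent to the original groupoid, so \cite{MRW} gives the remaining claims.

(iii) Let $\mu,\nu\in u\Sigma w$. They have the same degree, so there is $\lambda\in w\Sigma$ with $\mu\lambda,\nu\lambda\in\Sigma^{\NN\one}$. This $1$-graph is the path category of a forest, so $\mu\lambda=\nu\lambda$, and hence $\mu=\nu$. Thus $\Lambda$ embeds. Now apply \cite[Theorem~4.1(iii)]{BKPS} and part~(ii).
\end{proof}

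\begin{example}
The hypothesis in (iii) is far from necessary. Let $\Lambda=\FF_2^+\times\FF_2^+$, with generators $a_1,a_2$ and $b_1,b_2$. It embeds, and $\Sigma^0=\FF_2\times\FF_2$ is quasi-lattice ordered, so (C1) and (C2) hold. But $(1,1)$, $(a_1,b_1)$, $(a_1a_2^{-1},1)$ and $(a_1,b_2)$ form an undirected cycle in $\Sigma^{\NN\one}$.
\end{example}

\begin{rmk}\label{rmk:questions}
We can now answer the questions in \cite[Remark~4.18]{BKPS}, for row-finite source-free graphs.
\begin{enumerate}[(i)]
\item A simply connected embeddable $k$-graph can have a non-Hausdorff orbit space. By Theorem~\ref{thm:sharp}(ii) and its proof, this happens for the universal covers of the graphs in Proposition~\ref{prop:pad}(ii) and Theorem~\ref{thm:main}(i).
\item If $\Gamma$ and $\Gamma^{\NN\one}$ are simply connected, then $\Gamma$ embeds, by Theorem~\ref{thm:sharp}(iii).
\item Neither assertion in \cite[Remark~4.17]{BKPS} is correct. The dual of a simply connected graph need not be simply connected: in a tree, a vertex with two incoming and two outgoing edges gives a cycle of length four in the dual. The other assertion is the subject of (iv).
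\item The dual $\one\Gamma$ need not embed, by Proposition~\ref{prop:pad}(i).
\end{enumerate}
\end{rmk}

\section{Crossed-product models of strand algebras}\label{sec:models}

Throughout this section, $\Lambda$ is the graph of an admissible strand system. ``For large $n$'' means for all but finitely many of the $n\in S$ under consideration.

\subsection{The strand algebra}

Let $v_\tau$ be the word $1$ with label $\tau$. Put $X=\bigsqcup_\tau Z(v_\tau)$ and $A=C^*(\Gg_\Lambda|_X)$. Every vertex is the source of a path with range some $v_\tau$, so $A$ is a unital full corner of $C^*(\Lambda)$.

A point of $X$ is given by a two-sided $0$--$1$ sequence, whose $1$'s form an interval containing the origin, together with the eventual value of the $\Xi$-component of its initial segments. The orbits are therefore:
\begin{itemize}
\item for each $\tau\in T$, a single point, given by the constant sequence, with isotropy $\{(m,-m):m\in\ZZ\}$;
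\item for each $j\in J$, a free orbit $O_j=j\times\{1,2,\dots\}$, recording a port and the position of the origin in a half-line of $1$'s;
\item for each $n\in S$, a free orbit $O_n=D_n\times\{1,\dots,n\}$.
\end{itemize}
The points of $O_n$ are isolated in $X$, and those of $O_j$ are isolated in $X\setminus\bigcup_nO_n$. So $A$ has ideals $I_0\subseteq I$ with
\[
I_0=\bigoplus_{n\in S}\KK(\ell^2O_n),\qquad I/I_0=\bigoplus_{j\in J}\KK(\ell^2O_j),\qquad A/I=\bigoplus_{\tau\in T}C(\TT).
\]
Thus $A$ is of type I. Its spectrum consists of representations $\psi_n$ on $\ell^2O_n$, representations $\rho_j$ on $\ell^2O_j$, and circles $\TT_\tau$ of characters. We need three facts.

\smallskip
\noindent\textbf{(A1)} Each $\{\psi_n\}$ is clopen, and each $\TT_\tau$ is closed. The closure of $\{\rho_j\}$ is its union with those $\TT_\tau$ for which $m_\tau(j)>0$. Suppose that $N\subseteq S$ is infinite and that the $D_n$, $n\in N$, have only strands of colour $\tau$. Then the closure of $\{\psi_n:n\in N\}$ contains $\TT_\tau$ and misses the other circles. All of this follows from Lemma~\ref{lem:spec}(i).

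\smallskip
\noindent\textbf{(A2)} We have $\rank\psi_n(s_{v_\tau})=n\,m_\tau(n)$. For each $c\in K_0(I)$,
\begin{equation}\label{eq:rank}
(\psi_n)_*(c)=\sum_{j\in J(n)}(\rho_j)_*(c)\qquad\text{for large }n.
\end{equation}
To see this, choose a port $p\in j$. Let $e_j\in I$ be the range projection of the edge $(0,1,\emptyset;p)$ if $j\in J_-$, and of $(\emptyset,1,0;p)$ if $j\in J_+$. It has rank one in $\rho_j$ and in those $\psi_n$ with $j\in J(n)$, and it vanishes in all other irreducible representations. The group $K_0(I)$ is generated by the $[e_j]$ and the image of $K_0(I_0)$, and \eqref{eq:rank} holds for these generators.

\smallskip
\noindent\textbf{(A3)} Let $\lambda=(1,1,\emptyset;\tau)$ and $\mu=(\emptyset,1,1;\tau)$, so that $s_\lambda s_\mu^*$ moves the origin one step to the right along strands of colour $\tau$. Then $1-s_{v_\tau}+s_\lambda s_\mu^*$ is unitary modulo $I$, and its class generates $K_1(C(\TT_\tau))$. Its image under $\rho_j$ is the direct sum of an identity operator and $m_\tau(j)$ unilateral shifts (for $j\in J_-$) or adjoints of shifts (for $j\in J_+$). So this image has Fredholm index $-\iota_\tau(j)$.

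\subsection{The orbits of a model}

Suppose now that $A$ is Morita equivalent to $B=C^*(\Hh)$, where $\Hh=G\ltimes Y$ comes from a partial action as in the conclusion of Lemma~\ref{lem:sep}. Regard $A$ and $B$ as full corners of a linking algebra $L$. This identifies the ideals, spectra and $K$-groups of the three algebras, compatibly with ranks and Fredholm indices. We use the same symbols for corresponding ideals and representations, so that (A1)--(A3) apply to $B$ and $L$.

Let $t\in G$, and let $U\subseteq Y$ be a compact open set on which $t$ and $t^{-1}$ are defined. Call $x\in U$ an \emph{entry} if $t^{-1}x\notin U$, and an \emph{exit} if $tx\notin U$. A \emph{forward ray} is an entry $x$ such that $t^lx\in U$ for all $l\ge0$. A \emph{backward ray} is an exit $x$ such that $t^{-l}x\in U$ for all $l\ge0$.

\begin{prop}\label{prop:model}
\begin{enumerate}[(i)]
\item Each $\rho_j$ lies over a free orbit $Q_j$, and for large $n$ the representation $\psi_n$ lies over a closed free orbit $Y_n$. Each $\TT_\tau$ is the set of representations over a closed orbit $C_\tau=[y_\tau]$, whose isotropy group is infinite cyclic. Put $C=\bigcup_\tau C_\tau$.
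\item For each $\tau$ there are a generator $t_\tau$ of the isotropy group at $y_\tau$, and a compact open set $U_\tau$ on which $t_\tau^{\pm1}$ are defined, with $U_\tau\cap C=\{y_\tau\}$ and with the following property. Each $Q_j$ contains finitely many rays for $(t_\tau,U_\tau)$, which we call $\tau$-rays. The number of forward rays minus the number of backward rays is $\iota_\tau(j)$, and there are no rays if $m_\tau(j)=0$. Moreover $t_\tau^lx\to y_\tau$ as $l\to\infty$ for every forward ray $x\in Q_j$.
\item For each $z\in Q_j$ there are points $z^{(n)}\in Y_n$, defined for large $n$ with $j\in J(n)$, such that the following holds. If $K\subseteq Y\setminus C$ is compact and open, then for large $n$ the map $z\mapsto z^{(n)}$ is a bijection from $K\cap\bigcup_{j\in J(n)}Q_j$ onto $K\cap Y_n$. In particular $z^{(n)}\to z$, and if $gz$ is defined then $(gz)^{(n)}=gz^{(n)}$ for large $n$.
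\item There are integers $c_{\tau,j}$ such that $|U_\tau\cap Y_n|=n\,m_\tau(n)+\sum_{j\in J(n)}c_{\tau,j}$ for large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the three strata.} The non-closed points of $\widehat B$ are the $\rho_j$. By Lemma~\ref{lem:spec}, they form $\widehat B_Q$, where $Q$ is the union of the non-closed orbits. Taking closures gives $\bigcup_\tau\TT_\tau=\widehat B_C$, where $C:=\overline Q\setminus Q$. By (A1) and Lemma~\ref{lem:spec}, the set $C$ is closed, and so is its union with any orbit in $Q$. Hence $Q$ is a closed discrete subset of $Y\setminus C$.

The isotropy groups at points of $Y\setminus C$ are virtually abelian with compact discrete duals, so they are finite. The locally compact space $Y\setminus C$ is countable, so it has a base of compact open sets.

\emph{Step 2: almost all the $\psi_n$ lie over free orbits.} Write $\psi_n=\Ind(x_n,\omega_n)$. Choose a compact open $K\subseteq Y\setminus C$ that meets each of the finitely many orbits in $Q$. Then $1_K\in I$. By \eqref{eq:rank}, the number
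\[
\rank\psi_n(1_K)=|K\cap[x_n]|\dim\omega_n
\]
is bounded, and is nonzero for large $n$. So $\dim\omega_n$ is bounded.

Choose a positive $f\in C_c(Y)$ that is full in $B$. Both $f$ and $1_A$ are full elements of the Pedersen ideal of $L$, so each lies in the algebraic ideal generated by the other. Therefore the ratio of $\rank\psi_n(f)$ to $\rank\psi_n(1_A)=n|D_n|$ is bounded above and away from zero. Hence so is
\[
|[x_n]\cap\{f>0\}|\,/\,n.
\]
By (S1), for large $n$ no other $\psi_m$ lies over $[x_n]$. The isotropy group at $x_n$ then has only one irreducible representation, so it is trivial. Put $Y_n=[x_n]$; it is closed by Lemma~\ref{lem:spec}(ii).

\emph{Step 3: the circles.} By Step~2, (S3), (A1) and Lemma~\ref{lem:spec}(i), we have $\TT_\tau=\widehat B_{C_\tau}$ for a closed invariant set $C_\tau$, and $C=\bigsqcup_\tau C_\tau$. We first show that some isotropy group in $C_\tau$ is not locally finite.

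Represent a generator of $K_1(C^*(\Hh|_{C_\tau}))$ by $1+b$, where $b$ is a matrix over $C_c(\Hh)$ and $1+b$ is invertible modulo $I$. We can take $b$ to be supported in a compact set $M=M^{-1}$ that misses $\Hh|_{C\setminus C_\tau}$. Choose $j$ with $m_\tau(j)>0$. By (A3), $\rho_j(1+b)$ has nonzero index.

Join two points of the orbit under $\rho_j$ if they are the range and source of an element of $M$. This gives a locally finite graph, and $\rho_j(1+b)$ is block diagonal with respect to its components. A Fredholm direct sum of operators on finite-dimensional spaces has index zero, so some component is infinite. Hence there are distinct points $z_0,z_1,\dots\in Q$ with $z_{l+1}=g_lz_l$ and $(g_l,z_l)\in M$.

By a diagonal argument, there is a sequence of $l$ tending to infinity along which $(g_{l+m},z_{l+m})\to(h_m,w_m)\in M$ for every $m\ge0$. Then $w_{m+1}=h_mw_m$. By Step~1 we have $w_0\in C$, and so $w_0\in C_\tau$. The products $h_m\cdots h_0$ are distinct, because the $z_l$ are distinct. The orbit $[w_0]$ is closed and discrete, so $M\cap\Hh|_{[w_0]}$ is finite, and we have just seen that it generates an infinite groupoid. So the isotropy group $H$ at $w_0$ is not locally finite.

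The unital algebra $C^*(H)$ is Morita equivalent to $C(F)$, where $F=\widehat B_{[w_0]}$ is a closed subset of $\TT_\tau$. So the dimension of its irreducible representations is locally constant, and the characters of $H$ form a nonempty clopen set $F_1\subseteq F$. As $H$ is amenable, the corresponding central projection is nonzero in the regular representation. Its range consists of vectors fixed by $[H,H]$, so $[H,H]$ is finite.

Therefore $H/[H,H]$ is not a torsion group, and its dual group $F_1$ has a nontrivial identity component. This component is a homogeneous closed connected subset of a circle with more than one point, so it is the whole circle. Thus $F_1=F=\TT_\tau$. It follows that $C_\tau=[w_0]$, and that $H$ is abelian with dual a circle. So $H\cong\ZZ$. Put $y_\tau=w_0$.

\emph{Step 4: rays.} We now know that $Y$ is countable and $C$ is discrete. So for a generator $t_\tau$ of $H$ we can choose a compact open $U_\tau$, on which $t_\tau^{\pm1}$ are defined, with $U_\tau\cap C=\{y_\tau\}$. The sets of entries and of exits are compact open subsets of $Y\setminus C$, so they meet $Q$ in finite sets.

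Let $u\in B$ be the characteristic function of $\{(t_\tau,x):x\in U_\tau,\ t_\tau x\in U_\tau\}$. Modulo $I$, the element $1-1_{U_\tau}+u$ is a unitary whose class generates $K_1(C^*(\Hh|_{C_\tau}))$. After replacing $t_\tau$ by its inverse if necessary, this is the generator in (A3). Write $\rho_j=\Ind(z,\omega)$. Computing the kernel and cokernel of $\rho_j(1-1_{U_\tau}+u)$ gives
\[
\iota_\tau(j)=\dim\omega\cdot\big(\#\{\text{entries in }[z]\}-\#\{\text{exits in }[z]\}\big).
\]
By (S2), distinct $\rho_j$ lie over distinct orbits. These orbits $Q_j$ are therefore free, and $\dim\omega=1$. This completes the proof of~(i).

Iterating $t_\tau$ pairs the entries that are not rays with the exits that are not rays. This gives the count in~(ii). An infinite subset of $Q_j\cap U_\tau$ can accumulate only at $y_\tau$, which gives the claim about convergence. If $m_\tau(j)=0$, then $y_\tau\notin\overline{Q_j}$ by (A1), so there are no $\tau$-rays in $Q_j$.

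\emph{Step 5: counting.} For $z\in Q_j$, choose a compact open $V_z\subseteq Y\setminus C$ with $V_z\cap Q=\{z\}$. By \eqref{eq:rank}, for large $n$ the set $V_z\cap Y_n$ is a single point $z^{(n)}$ if $j\in J(n)$, and is empty otherwise. Applying this to the intersection of two choices of $V_z$ shows that $z^{(n)}$ is eventually independent of the choice.

Any compact open $K\subseteq Y\setminus C$ is a disjoint union of finitely many such sets $V_z$ and a compact open set missing $Q$. By \eqref{eq:rank}, the last set misses $Y_n$ for large $n$. Also, for small $V_z$ the set $gV_z$ is a valid choice of $V_{gz}$. This proves~(iii).

Finally, both $1_{U_\tau}$ and $s_{v_\tau}$ have rank one on $\TT_\tau$ and vanish on the other circles. So $[1_{U_\tau}]-[s_{v_\tau}]$ vanishes in $K_0(L/I)$, and hence comes from $K_0(I)$. Now (iv) follows from (A2).
\end{proof}

The next two lemmas recover the strands inside the orbits $Y_n$.

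\begin{lem}\label{lem:segments}
Let $N\subseteq S$ be an infinite set on which $D_n$ is a fixed diagram. Suppose that exactly two junctions of this diagram, $j\in J_-$ and $j'\in J_+$, have ports of colour $\tau$. Then for large $n\in N$ there are a direction-reversing bijection $\beta_n$ from the $\tau$-rays in $Q_j$ to those in $Q_{j'}$, and integers $\ell_n(x)$, such that
\[
(\beta_nx)^{(n)}=t_\tau^{\pm\ell_n(x)}x^{(n)},
\]
where the sign is $+$ for forward rays $x$ and $-$ for backward rays. Each $\ell_n(x)$ tends to infinity, and $\sum_x\ell_n(x)-n\,m_\tau(n)$ is eventually constant.
\end{lem}

\begin{proof}
Write $t=t_\tau$. Since $Y_n$ is closed and free, $U_\tau\cap Y_n$ is finite and splits into segments $y,ty,\dots,t^\ell y$, each running from an entry to an exit. By Proposition~\ref{prop:model}(iii), for large $n$ the entries and exits in $Y_n$ are the points $z^{(n)}$, where $z$ is an entry or exit in one of the junction orbits of the diagram.

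If $z$ is not a ray, then for large $n$ the segment through $z^{(n)}$ is a copy of the finite segment through $z$. If $z$ is a ray, then the length $\ell$ of that segment tends to infinity. So its other end is $w^{(n)}$ for some ray $w$ of the opposite direction. If $w=gz$ were in the same orbit as $z$, then freeness of $Y_n$ would give $t^{\pm\ell}=g$. This is impossible for large $n$, because there are only finitely many pairs of rays. Hence the long segments pair the rays in $Q_j$ with those in $Q_{j'}$. The last claim follows from Proposition~\ref{prop:model}(iv).
\end{proof}

A Fredholm index detects only the difference between the numbers of forward and backward rays. An arithmetic condition on the lengths excludes cancelling pairs.

\begin{lem}\label{lem:unique}
In the setting of Lemma~\ref{lem:segments}, suppose that the diagram has exactly one strand of colour $\tau$, and that $N$ satisfies \eqref{eq:gcd}. Then $Q_j$ has exactly one $\tau$-ray, which is forward, and $Q_{j'}$ has exactly one, which is backward.
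\end{lem}

\begin{proof}
Write $t=t_\tau$, and fix $z\in Q_j$ and $z'\in Q_{j'}$. Let $R_+$ and $R_-$ be the sets of forward and backward rays in $Q_j$, so that $|R_+|-|R_-|=1$. It suffices to show that $R_-$ is empty. Write each ray in $Q_j$ as $x=a_xz$, and each ray in $Q_{j'}$ as $w=b_wz'$.

The cosets $\langle t\rangle a_x$, $x\in R_+$, are distinct, because $t^lx$ is not an entry when $l>0$. The same holds for $R_-$. Let $H$ be the group of all $h\in G$ that permute each of these two families of cosets by right multiplication. For $h\in H$ and $x\in R_\pm$, write $a_xh=t^{\epsilon_x(h)}a_{x'}$ with $x'\in R_\pm$. Then
\[
\phi_\pm(h)=\pm\sum_{x\in R_\pm}\epsilon_x(h)
\]
are homomorphisms $H\to\ZZ$. A finite-index subgroup of $H$ lies in the cyclic group $a_x^{-1}\langle t\rangle a_x$. So any two homomorphisms $H\to\ZZ$ are linearly dependent.

Let $g_n\in G$ be the element carrying $z^{(n)}$ to $z'^{(n)}$. For large $n\in N$, freeness gives $b_{\beta_nx}g_n=t^{\pm\ell_n(x)}a_x$ for all $x\in R_\pm$. So for large $m,n\in N$, putting $x'=\beta_n^{-1}\beta_mx$, we have
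\[
a_xg_m^{-1}g_n=t^{\pm(\ell_n(x')-\ell_m(x))}a_{x'}.
\]
Thus $g_m^{-1}g_n\in H$, and
\[
\phi_\pm(g_m^{-1}g_n)=\sum_{x\in R_\pm}\big(\ell_n(x)-\ell_m(x)\big).
\]
By Lemma~\ref{lem:segments}, the homomorphism $\phi=\phi_++\phi_-$ satisfies $\phi(g_m^{-1}g_n)=n-m$. By \eqref{eq:gcd}, there is $h\in H$ with $\phi(h)=1$.

Suppose that $R_-\ne\emptyset$. For fixed $m$ and large $n$, both numbers $\phi_\pm(g_m^{-1}g_n)$ are positive. So $\phi_+$ and $\phi_-$ are positive rational multiples of $\phi$. Then $\phi_+(h)$ and $\phi_-(h)$ are positive integers with sum $1$, which is impossible.
\end{proof}

\subsection{Proof of the main theorem}

Let $\Omega_{k-2}$ be the $(k-2)$-graph of the partially ordered set $\NN^{k-2}$. Taking the cartesian product with $\Omega_{k-2}$ tensors the $C^*$-algebra with $\KK$, and preserves connectedness and embeddability. So it suffices to treat $k=2$. We have seen that strand algebras are of type I.

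\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\Lambda$ be the embeddable graph of Example~\ref{ex:one}. Suppose that it has a model as above in which the action is global. Write $t=t_\tau$ and $y=y_\tau$ for the single colour $\tau$. The junction $j\in J_-$ has $\iota_\tau(j)=2$, so $Q_j$ contains distinct forward rays $x$ and $x'=gx$.

Apply Lemma~\ref{lem:segments}, and pass to an infinite set of $n$ on which $\beta_n$ is a fixed bijection $\beta$. Write $\beta x'=h\,\beta x$ with $h\in G$. For large $n$ in this set, freeness of $Y_n$ gives
\[
t^{\ell_n(x')}g=h\,t^{\ell_n(x)}.
\]
Both exponents tend to infinity. Comparing two values of $n$ therefore yields $a,b>0$ with $gt^a=t^bg$. Since the action is global, $g$ is defined and continuous at $y$. So
\[
gy=\lim_{l\to\infty}gt^{la}x=\lim_{l\to\infty}t^{lb}x'=y.
\]
Hence $g$ is a nonzero power of $t$. Then one of $x,x'$ is obtained from the other by a positive power of $t$, and so it is not an entry. This is a contradiction.
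\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\Lambda$ be the graph of Example~\ref{ex:two}, and suppose that it has a model as above. Apply Lemma~\ref{lem:unique} to each colour of the diagrams $\Delta_2$ and $\Delta_3$. It shows that $Q_{\mathsf a}$ has a unique $\tau$-ray $x_\tau$ for each $\tau$, and that these rays are forward. It also shows that, for $\tau=2,3$, the orbit $Q_{\mathsf b_\tau}$ has a unique $1$-ray $z_\tau$ and a unique $\tau$-ray $w_\tau$, both backward.

Fix $\tau\in\{2,3\}$, and write $x_\tau=g_\tau x_1$ and $w_\tau=h_\tau z_\tau$. By Lemma~\ref{lem:segments}, there are constants $c,c'$ such that, for large $n$ with $D_n=\Delta_\tau$,
\[
z_\tau^{(n)}=t_1^{\,n+c}x_1^{(n)}\qquad\text{and}\qquad h_\tau z_\tau^{(n)}=t_\tau^{\,n+c'}g_\tau x_1^{(n)}.
\]
By freeness, $t_\tau^{\,n+c'}g_\tau t_1^{-n-c}=h_\tau$. The integers $n$ that satisfy this equation form a coset of the stabiliser of $g_\tau$ for the $\ZZ$-action $n\cdot g=t_\tau^ngt_1^{-n}$ on $G$. By \eqref{eq:gcd}, this coset is all of $\ZZ$. So
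\begin{equation}\label{eq:parallel}
h_\tau^{-1}t_\tau^{\,\ell}g_\tau=t_1^{\,\ell+c-c'}\qquad\text{for all }\ell\in\ZZ.
\end{equation}

Now consider large $n$ with $D_n=\Delta$. The only junctions of $\Delta$ with ports of colour $\tau$ are $\mathsf a$ and $\mathsf b_\tau$. So Lemma~\ref{lem:segments} gives $h_\tau z_\tau^{(n)}=t_\tau^{\,n+c''}g_\tau x_1^{(n)}$ for a constant $c''$. By \eqref{eq:parallel}, there are constants $c_2,c_3$ with
\[
z_2^{(n)}=t_1^{\,n+c_2}x_1^{(n)}\qquad\text{and}\qquad z_3^{(n)}=t_1^{\,n+c_3}x_1^{(n)}.
\]
Suppose that $c_3\le c_2$; the other case is symmetric. We have $z_3^{(n)}=t_1^{\,c_3-c_2}z_2^{(n)}$. The element $t_1^{\,c_3-c_2}$ is defined at $z_2$, because $z_2$ is a backward $1$-ray. Letting $n\to\infty$ gives $z_3=t_1^{\,c_3-c_2}z_2$. But $z_2$ and $z_3$ lie in the distinct orbits $Q_{\mathsf b_2}$ and $Q_{\mathsf b_3}$. This contradiction completes the proof.
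\end{proof}

\end{document}
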